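\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{``Slicing'' the Hopf link with annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krushkal found a submanifold $M$ of the $4$-ball such that the components of the Hopf link bound
disjoint standardly embedded copies of $M$, while those of the Borromean rings do not.
We give a short proof of this theorem, taking $M$ to be a neighborhood of a solid torus and two
immersed annuli. The embeddings for the Hopf link come from the Jacobi identity. The obstruction
for the Borromean rings is a signed sum of four coefficients of a Magnus expansion.
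\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

The slicing problem for links in $S^3=\partial D^4$ can be generalized by replacing the slice disks
with more complicated subsets of the $4$-ball. Such generalizations are central to the A-B slice problem
\cite{F, FL}, which reformulates the topological surgery conjecture in dimension four.
We work in the smooth category.

Fix a compact codimension zero submanifold $M\subset D^4$ which meets $S^3$ in a solid torus, its
attaching region, with core $\gamma$. An embedding $M\hookrightarrow D^4$ is {\em standard} if it is
isotopic to the inclusion through embeddings that keep the attaching region in $S^3$.
Following \cite{K2}, a link $(l_1,\ldots,l_n)$ is {\em $M$-slice} if there are standard embeddings
$f_1,\ldots,f_n$ with disjoint images and with $f_i(\gamma)=l_i$. This paper gives a short proof of
the main result of \cite{K2}.

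\begin{thm}[Krushkal] \label{main theorem}
For a suitable $M$, the Hopf link is $M$-slice and the Borromean rings are not $M$-slice.
\end{thm}

The theorem is surprising because the Hopf link is the link of a double point, and double points are all
that keeps an arbitrary link from being slice.

The proof in \cite{K2}, the only one we know of, defines $M$ by a Kirby diagram, translates both
assertions into relative-slice problems, and studies these using gropes. For the Borromean rings it
arrives at fourteen polynomial equations in twelve unknowns, and a computer calculation shows that
they have no integer solution.

Two changes shorten the argument. First, we use a different manifold $M$, built from annuli.
The second homology of their complement is generated by tori, so each relation to be considered is a
single commutator, and Kirby diagrams, relative slicing and gropes are not needed.
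Second, the obstruction is linear: one explicit functional (lemma \ref{functional}) takes the place of
the system of equations. This was obscured in \cite{K2} by a sign error, explained in section
\ref{comparison section}.

Several ideas are borrowed. From \cite{K2} we take the use of the Jacobi identity in the Milnor group
for the Hopf link, and the device of making two embeddings isotopic by inserting the singularities
of each into the other. A Magnus coefficient was used to obstruct standard embeddings of another
manifold in \cite{K1}. Controlling nilpotent quotients by second homology is the method of Stallings
and Dwyer \cite{S, D}; see \cite{FT} for its use with Milnor groups in dimension four.

Section \ref{construction section} constructs a family of manifolds. Section \ref{Hopf section}
finds a member $M$ for which the Hopf link is $M$-slice, and section \ref{Borromean section} shows
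that the Borromean rings are not $M$-slice for any member.
We write $[g,h]=ghg^{-1}h^{-1}$, and $G=G^1\supset G^2\supset\cdots$ for the lower central series.
Immersed surfaces are proper, and their only singularities are transverse interior double points.

\section{Construction of $M$} \label{construction section}

Consider the four circles
$$a^+=S^1\times\{1\},\quad a^-=S^1\times\{2\},\quad b^+=S^1\times\{3\},\quad b^-=S^1\times\{4\}$$
in ${\mathbb R}^2\times{\mathbb R}\subset S^3$, called the {\em strands}. They are untwisted parallel
copies of the core $\gamma$ of an unknotted solid torus $V\supset S^1\times[1,4]$. Orient them as the
boundaries of the annuli $F_a=S^1\times[1,2]$ and $F_b=S^1\times[3,4]$. For a short arc $J\subset S^1$,
the band $J\times[1,2]$ joins $a^+$ to $a^-$, and the band $J\times[3,4]$ joins $b^+$ to $b^-$.

To {\em hook} a band around a strand means to pull a short piece of the band along an arc leading to
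that strand, and then to pass it through the strand. The arc is otherwise disjoint from all strands and
bands. A hook changes the core of the band by a meridian of the strand, and either sign can be arranged.
If the strand is erased, the hook can be retracted by an isotopy.

Hook the first band once around $b^+$, using an arc in $V$ outside the cylinder $D^2\times[1,4]$, and
leave the second band alone. These are the {\em standard bands}. Band summing turns the four strands
into two knots $a$ and $b$. They form an unlink in $S^3$. Indeed, $b$ is unknotted, and the horizontal
disks bounded by $a^{\pm}$, together with the first band, form a disk which is bounded by $a$ and
misses $b$.

Write $D^4=(S^3\times[0,1])\cup D'$, where $S^3\times\{0\}=\partial D^4$ and $D'$ is a smaller ball.
Let $\Pi\subset S^3\times[0,1]$ be the trace of the two band sums, performed at level $1/2$. It consists
of two pairs of pants. A {\em disk pair} is a pair $\Delta$ of disjoint immersed disks in $D'$ bounded
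by $a$ and $b$. For any disk pair, $\Pi\cup\Delta$ consists of two disjoint immersed annuli $A$ and $B$,
with $\partial A=a^+\cup a^-$ and $\partial B=b^+\cup b^-$. Set
$$K(\Delta)=V\cup A\cup B.$$
Let $M(\Delta)$ be the union of a thin collar $V\times[0,\epsilon]$ and thin tubular neighborhoods
of $A$ and $B$. The manifold in theorem \ref{main theorem} is $M(\Delta)$ for a disk pair chosen in
section \ref{completion}.

We record two properties of the construction. Fix a point $e\in S^1\smallsetminus J$, and a meridian
disk of $V$ which contains $\{e\}\times[1,4]$ and misses the bands. Let $c$ be a loop which follows the
knot $a$ from $(e,1)$ over the band to $(e,2)$ and returns along $\{e\}\times[1,2]$. Define $d$ in the
same way using $b$. Pushing their arcs on $a$ and $b$ to level $1/2$, we also regard $c$ and $d$ as loops
on the disjoint singular tori
$$T_A=A\cup F_a,\qquad T_B=B\cup F_b.$$
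The first property is that, in ${\mathbb R}^4\supset D^4$,
\begin{equation} \label{linking}
\lk(c,T_B)=\pm1,\qquad \lk(d,T_A)=0.
\end{equation}
To see this, push $c$ and $d$ vertically into level $1/4$. There $c$ links $b^+$ once and does not link
$b^-$, while $d$ links neither $a^+$ nor $a^-$.

The second property concerns the boundary $\mu$ of the meridian disk. Write $\mu=xx'yy'$, where
$x,x',y,y'$ are the usual based loops in this disk around $a^+,a^-,b^+,b^-$. The strands $a^{\pm}$ cross
the disk in opposite directions, so sliding $x$ over the band turns it into the inverse of $x'$. Hence
$x'=cx^{-1}c^{-1}$, and similarly $y'=dy^{-1}d^{-1}$, where $c$ and $d$ are pushed off the knots or annuli,
and suitably based and oriented. Therefore
\begin{equation} \label{meridian}
\mu=[x,c]\,[y,d].
\end{equation}
This argument takes place next to the meridian disk and the two arcs. So \eqref{meridian} holds in the
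complement of any link having $a,b$ as components, and in the complement of any collection of disjoint
surfaces including $A,B$, provided nothing else meets the meridian disk. Further hooks are allowed if they
miss this disk. We fix the sign of the standard hook so that it contributes $+y$ to $c$.

\section{The Hopf link is $M$-slice} \label{Hopf section}

\subsection{The Milnor group} \label{Milnor subsection}

Let $L$ be an $n$-component link. Its {\em Milnor group} is the quotient of $\pi_1(S^3\smallsetminus L)$
by the relations $[m,m']=1$, where $m,m'$ are conjugates of a meridian of the same component.
It is nilpotent of class at most $n$ \cite{M}. When $n=3$, the commutator identities
\cite[Chapter 5]{MKS} therefore show that $[[f,g],h]$ is central, depends only on the homology classes
of $f,g,h$, is additive in each of them, and satisfies the Jacobi identity. It is trivial if the same
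meridian occurs twice among $f,g,h$. We use additive notation in such calculations.

The following fact is well known.

\begin{lemma} \label{finger lemma}
Suppose $L$ bounds disjoint immersed disks in the $4$-ball, and $k\subset S^3\smallsetminus L$ is a knot
which is trivial in the Milnor group of $L$. Then $L\cup k$ bounds disjoint immersed disks.
\end{lemma}

\begin{proof}
The class of $k$ is a product of finitely many relators $[m,m']$. A finger move of a disk into itself,
along a suitable arc, imposes any one such relation on the fundamental group of the complement of the disks
\cite[Lecture I]{C}. After finitely many finger moves $k$ is null-homotopic in this complement, and a
generic null-homotopy is the required disk.
\end{proof}

\subsection{Disjoint annuli for the Hopf link} \label{Hopf subsection}

Using isotopies of $S^3$, place disjoint copies $V_1,V_2$ of $V$, with their strands and standard bands,
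around the components $l_1,l_2$ of the Hopf link. Subscripts will indicate the copy. We may assume that
the horizontal disk $H$ bounded by $a_1^+$ meets $V_2$ exactly in its chosen meridian disk.

Add four more hooks. Hook both bands of the second copy around $b_1^+$, along arcs missing the disk
$H\cup F_{a_1}$. Hook the band joining $a_1^{\pm}$ once around $a_2^+$ and once around $b_2^+$.
Let $a_1,b_1,a_2,b_2$ be the knots obtained by band summing, and put $L=b_1\cup a_2\cup b_2$.
Denote the meridians of $a_2^+,b_2^+,b_1^+$ by $x,y,z$. Choose the signs of the four hooks so that in
$H_1(S^3\smallsetminus L)$
\begin{equation} \label{classes}
c_2\equiv y+z \pmod x,\qquad d_2\equiv -z \pmod y,\qquad c_1=z-x-y.
\end{equation}

\begin{proposition} \label{disks}
The knots $a_1,b_1,a_2,b_2$ bound disjoint immersed disks in $D'$.
\end{proposition}

\begin{proof}
The knot $b_1$ bounds a disk in $V_1$, so it forms an unlink with the four strands of the second copy.
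The link $L$ is obtained from this unlink by joining two pairs of components with bands. Thus $L$ bounds
disjoint ribbon disks. By lemma \ref{finger lemma}, it remains to show that $a_1$ is trivial in the Milnor
group of $L$.

The annulus $F_{a_1}$ and the band joining its boundary circles give a map of a punctured torus to
$S^3\smallsetminus L$ with boundary $a_1$. So $a_1$ is a commutator of the loops $a_1^+$ and $c_1$.
The disk $H$ shows that $a_1^+$ is conjugate to $\mu_2^{\pm1}$. By \eqref{meridian} and \eqref{classes},
the class of $a_1$ in the Milnor group is, up to sign,
\begin{align*}
[\mu_2,c_1]&=\big[\,[x,y]+[x,z]-[y,z],\; z-x-y\,\big]\\
&=[[x,y],z]+[[z,x],y]+[[y,z],x]=0. \qedhere
\end{align*}
\end{proof}

\subsection{Making both embeddings standard} \label{completion}

Capping off the traces of the band sums with these disks gives two disjoint sets
$K_i=V_i\cup A_i\cup B_i$ in $D^4$. Each of the four extra hooks goes around a strand of the {\em other}
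copy, so it can be retracted when that copy is erased. Consequently there are disk pairs $\Delta_1,\Delta_2$
and diffeomorphisms $h_1,h_2$ of $D^4$, isotopic to the identity, such that
$$h_i(K(\Delta_i))=K_i,\qquad h_i(\gamma)=l_i.$$
It remains to arrange that $\Delta_1=\Delta_2$.

For this we use the usual stacking of $2$-dimensional string links (cf.\ \cite{AMW}). Since $a\cup b$ is an
unlink, we may identify $D'$ with $D^2\times D^2$ so that $a\cup b=\partial D^2\times\{p,q\}$. We may
assume that disk pairs agree with $D^2\times\{p,q\}$ near $\partial D'$. Choose disjoint round disks
$E,E'$ in the interior of $D^2$. Define $\Delta+\Delta'$ to consist of rescaled copies of $\Delta$ in
$E\times D^2$ and of $\Delta'$ in $E'\times D^2$, and to agree with $D^2\times\{p,q\}$ elsewhere.
Up to isotopy of $D'$ relative to its boundary, the sum has two properties.

\begin{enumerate}
\item $\Delta+\Delta'=\Delta'+\Delta$. Indeed, the space of ordered pairs $(E,E')$ is connected.
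\item $\Delta+\Delta'$ is obtained by changing $\Delta$ in an arbitrarily small neighborhood of an arc in
the interior of $D'$. Indeed, take $E$ so large that $\Delta$ is already a product outside $E\times D^2$,
and take $E'$ to be a tiny disk about a point $u\notin E$. Compress the copy of $\Delta'$ in the second
factor towards the segment $[p,q]$, keeping $p$ and $q$ fixed. The arc is $\{u\}\times[p,q]$.
\end{enumerate}

Take the arc given by (2) for $\Delta_1$. After a small perturbation of $h_2$, the image of this arc under
$h_1$ misses $K_2$, because arcs and surfaces in a $4$-manifold are generically disjoint. So we can replace
$\Delta_1$ by $\Delta_1+\Delta_2$ and keep the two copies disjoint. In the same way we can then replace
$\Delta_2$ by $\Delta_2+\Delta_1$, where the summands are the original disk pairs.

Put $\Delta=\Delta_1+\Delta_2$. By (1), after changing $h_1,h_2$ by isotopies which are fixed on $S^3$, the
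compact sets $h_1(K(\Delta))$ and $h_2(K(\Delta))$ are disjoint. If $M=M(\Delta)$ is thin enough, then
$h_1|_M$ and $h_2|_M$ are standard embeddings with disjoint images. Hence the Hopf link is $M$-slice.

\section{An obstruction for the Borromean rings} \label{Borromean section}

Let $R$ be the ring of integer polynomials in non-commuting variables $X_1,X_2,X_3,X_4,Z$, modulo all
monomials in which some variable is repeated. Let $I$ be the ideal generated by the variables, so $I^6=0$.
Brackets in $R$ mean $[u,v]=uv-vu$. For $f\in R$ let $f_{ijkl}$ be the coefficient of $X_iX_jX_kX_lZ$,
and define
$$\phi(f)=f_{1234}+f_{1324}-f_{3142}-f_{3412}.$$
Up to antisymmetry there are fifteen brackets $[v_1,[[v_2,v_3],[v_4,v_5]]]$ in which $v_1,\ldots,v_5$ are
the five variables in some order. The functional $\phi$ isolates one of them.

\begin{lemma} \label{functional}
$\phi\big([Z,[[X_1,X_2],[X_3,X_4]]]\big)=-2$, and $\phi$ vanishes on the other fourteen brackets.
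\end{lemma}

\begin{proof}
If $v_1\neq Z$, we may assume that $v_5=Z$. The terms of the bracket which end in $Z$ are then
$v_1(v_2v_3-v_3v_2)v_4Z$. Interchanging the second and third letters of a monomial does not change the
value of $\phi$, so these terms cancel.

If $v_1=Z$, the bracket is $[Z,W]$ for one of the three elements $W$ below, and the terms which end in $Z$
are $-WZ$. The relevant coefficients of $WZ$ are
$$\begin{array}{c|rrrr}
W & 1234 & 1324 & 3142 & 3412\\ \hline
{[[X_1,X_2],[X_3,X_4]]} & 1&0&0&-1\\
{[[X_1,X_3],[X_2,X_4]]} & 0&1&1&0\\
{[[X_1,X_4],[X_2,X_3]]} & 0&0&0&0
\end{array}$$
so $\phi(WZ)$ equals $2$, $0$ and $0$ respectively.
\end{proof}

The next proposition completes the proof of theorem \ref{main theorem}.

\begin{proposition} \label{Borromean proposition}
The Borromean rings are not $M(\Delta)$-slice for any disk pair $\Delta$.
\end{proposition}

\begin{proof}
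Suppose $f_1,f_2,f_3$ are disjoint standard embeddings bounded by the Borromean rings, and let a subscript
$i$ denote the image under $f_i$. Since $f_i$ is standard, the strands in $V_i$ are untwisted parallel copies
of $l_i$, and \eqref{linking} holds in each copy. Remove five of the six annuli:
$$\Sigma=B_1\cup A_2\cup B_2\cup A_3\cup B_3,\qquad Y=D^4\smallsetminus\Sigma,\qquad \pi=\pi_1(Y).$$
The sixth annulus gives a singular torus $T=T_{A_1}$ in $Y$. We will construct a homomorphism on $H_2(Y)$
and evaluate it on $T$ in two ways.

\smallskip
{\em Step 1: the homology of $Y$.}
Let $Q$ be the set of double points of $\Sigma$. The first and second homology groups of
$D^4\smallsetminus Q$ vanish, and the Thom isomorphism gives
$H_k(D^4\smallsetminus Q,Y)\cong H_{k-2}(\Sigma\smallsetminus Q)$. It follows that $H_1(Y)$ is free abelian
on the meridians $x_2,y_2,x_3,y_3,y_1$, and that $H_2(Y)$ is generated by the tori of normal circles over
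curves in $\Sigma\smallsetminus Q$. Since $\Sigma\smallsetminus Q$ consists of five punctured annuli, two kinds
of tori suffice:
\begin{itemize}
\item five {\em boundary tori} in $S^3$, around the strands $a_2^+,b_2^+,a_3^+,b_3^+,b_1^+$;
\item {\em Clifford tori}, lying over small circles around the punctures. The fundamental group of such a
torus is generated by two meridians of the same annulus.
\end{itemize}

Push the segment $d_1\cap F_{b_1}$ slightly out of $D^4$, keeping its endpoints fixed. The loop $d_1$ now lies
in ${\mathbb R}^4\smallsetminus Y$, so linking with it is a homomorphism $H_2(Y)\to{\mathbb Z}$. Each of our
generators bounds a solid torus of normal disks. The loop $d_1$ crosses the solid torus around $b_1^+$ once
and misses the others. Since $\lk(d_1,T)=0$ by \eqref{linking}, we conclude:
\begin{equation} \label{span}
\begin{gathered}
\text{$[T]$ is a linear combination of Clifford tori and}\\
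\text{the boundary tori around $a_2^+,\,b_2^+,\,a_3^+,\,b_3^+$.}
\end{gathered}
\end{equation}

\smallskip
{\em Step 2: a Magnus expansion of $\pi$.}
The meridian $\mu_i$ of $V_i$ is null-homologous in $Y$, because the removed strands that it encircles come
in oppositely oriented pairs. In the complement of the Borromean rings, the longitude $\lambda_i$ of $V_i$ is
a commutator of suitably based and oriented meridians of the other two solid tori. Hence $\mu_i\in\pi^2$ and
$\lambda_i\in\pi^4$. The longitude of each strand in $V_i$ is conjugate to $\lambda_i^{\pm1}$.

Consider the multiplicative groups $G_k=(1+I)/(1+I^k)$. We claim that for $k\leq5$ there is a homomorphism
$\rho_k\co\pi\to G_k$ with
$$x_2,\,y_2,\,x_3,\,y_3,\,y_1\;\longmapsto\;1+X_1,\;1+X_2,\;1+X_3,\;1+X_4,\;1+Z.$$
The group $G_1$ is trivial. Suppose $\rho_k$ is given. The extension $G_{k+1}\to G_k$ is central with kernel
$I^k/I^{k+1}$, and $H_1(Y)$ is free. So the obstruction to lifting $\rho_k$ is a class
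$$\theta_k\in H^2(Y;I^k/I^{k+1})=\operatorname{Hom}(H_2(Y),I^k/I^{k+1}).$$
Its value on a map of a torus, with generating loops $g$ and $h$, is the commutator of any lifts of $\rho_k(g)$
and $\rho_k(h)$ to $G_{k+1}$.

For a Clifford torus both lifts can be chosen in $1+(v)$, where $(v)$ is the ideal generated by a single
variable. They commute because $(v)^2=0$. So $\theta_k$ vanishes on Clifford tori for every $k$.
For a boundary torus one of the generating loops lies in $\pi^4$, so the commutator lies in $1+I^5$.
Thus $\theta_k=0$ for $k\leq4$, and $\rho_k$ lifts. The lift can be corrected by a homomorphism
$H_1(Y)\to I^k/I^{k+1}$ so that it takes the prescribed values on the meridians. This proves the claim.

\smallskip
{\em Step 3: the next obstruction.}
Consider $\theta=\theta_5\co H_2(Y)\to I^5$. For $g\in\pi^n$ with $n\leq4$, let $\bar g$ denote the degree $n$
part of $\rho_5(g)$. It is unchanged by conjugation, and commutators go to brackets. In particular, each
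$\bar\mu_i$ is a linear combination of brackets of two variables, and
$\bar\lambda_i=\pm[\bar\mu_j,\bar\mu_k]$ for $\{i,j,k\}=\{1,2,3\}$.

The value of $\theta$ on a boundary torus in $V_i$ is therefore $\pm[v,[\bar\mu_j,\bar\mu_k]]$, where $v$ is
the variable of the strand. For the four boundary tori in \eqref{span} we have $v\neq Z$, so $\phi$ kills these
values by lemma \ref{functional}. As $\theta$ vanishes on Clifford tori, \eqref{span} gives
$$\phi(\theta[T])=0.$$

On the other hand, the generating loops of $T$ are $c_1$ and a conjugate of $\lambda_1^{\pm1}$. Together with
\eqref{meridian}, this gives
\begin{gather*}
\theta[T]=\pm[\bar c_1,[\bar\mu_2,\bar\mu_3]],\\
\bar\mu_2=[X_1,\bar c_2]+[X_2,\bar d_2],\qquad \bar\mu_3=[X_3,\bar c_3]+[X_4,\bar d_3].
\end{gather*}
The coefficient of a variable in $\bar c_i$ or $\bar d_i$ is, up to sign, the linking number of the pushed-off
loop with the corresponding torus $T_{A_j}$ or $T_{B_j}$. So by \eqref{linking}:
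\begin{itemize}
\item $\bar c_1$ contains $Z$ with coefficient $\pm1$;
\item $\bar\mu_2$ contains $[X_1,X_2]$ with coefficient $\pm1$, and does not contain $[X_3,X_4]$;
\item $\bar\mu_3$ contains $[X_3,X_4]$ with coefficient $\pm1$.
\end{itemize}
When $\theta[T]$ is expanded into the fifteen brackets, $[Z,[[X_1,X_2],[X_3,X_4]]]$ thus has coefficient
$\pm1$. By lemma \ref{functional}, $\phi(\theta[T])=\pm2$. This is a contradiction.
\end{proof}

\begin{remark}
The proof uses only two consequences of standardness: the strands are untwisted, and the linking numbers
\eqref{linking} are preserved. As in \cite{K2}, the obstruction therefore applies to embeddings which are
standard only in a homological sense.
\end{remark}

\section{Comparison with the original calculation} \label{comparison section}

Permuting the variables in lemma \ref{functional} shows that the fifteen brackets are linearly independent
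in $R$, and hence in the free Lie algebra over ${\mathbb Q}$. This disagrees with \cite[Lemma 4.3]{K2}, which
asserts one relation among them. (Numbering refers to the arXiv version.)

The discrepancy comes from the table in \cite[Section 6.1]{K2}. The expansion given there for
$[m_6,[[m_2,m_3],[m_4,m_5]]]$ is unchanged when the pairs $(m_2,m_3)$ and $(m_4,m_5)$ are interchanged,
whereas the bracket itself changes sign. Four of the eight terms have the wrong sign, and the same is true of
the next two expansions.

The fourteen equations in \cite{K2} serve to show that the asserted relation cannot be realized by standard
embeddings. The error therefore does not affect the truth of theorem \ref{main theorem}; it only lengthened
the proof. The link-homotopy solution proposed in \cite[Section 5.2]{K2} for a variant manifold $A''$ does
rely on the relation. No result of \cite{K2} has been used in the proof above.

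\begin{thebibliography}{10}

\bibitem{AMW} B. Audoux, J.-B. Meilhan and E. Wagner, {\em On codimension two embeddings up to link-homotopy},
arXiv:1703.07999.

\bibitem{C} A. Casson, {\em Three lectures on new infinite constructions in $4$-dimensional manifolds},
in: \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, Boston, 1986, 201--244.

\bibitem{D} W. Dwyer, {\em Homology, Massey products and maps between groups},
J. Pure Appl. Algebra 6 (1975), 177--190.

\bibitem{F} M. Freedman, {\em A geometric reformulation of four dimensional surgery},
Topology Appl. 24 (1986), 133--141.

\bibitem{FL} M. Freedman and X.-S. Lin, {\em On the $(A,B)$-slice problem}, Topology 28 (1989), 91--110.

\bibitem{FT} M. Freedman and P. Teichner, {\em $4$-manifold topology II: Dwyer's filtration and surgery kernels},
Invent. Math. 122 (1995), 531--557.

\bibitem{K1} V. Krushkal, {\em Robust four-manifolds and robust embeddings},
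Pacific J. Math. 248 (2010), 191--202.

\bibitem{K2} V. Krushkal, {\em ``Slicing'' the Hopf link}, Geom. Topol. 19 (2015), 1657--1683; arXiv:1305.7223.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, {\em Combinatorial group theory},
Interscience, New York, 1966.

\bibitem{M} J. Milnor, {\em Link groups}, Ann. of Math. 59 (1954), 177--195.

\bibitem{S} J. Stallings, {\em Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\end{thebibliography}

\end{document}
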